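\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\calt}{\mathcal{T}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\large Classification of irreducible modules\\
for the vertex algebras $V^G$ in prime characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
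\end{center}

\begin{small}
\noindent\textbf{Abstract}:
Let $V$ be a graded vertex algebra over an algebraically closed field of
characteristic $p>0$ and $G$ a finite group of automorphisms, whose order may
be divisible by $p$. We classify the irreducible ordinary $V^G$-modules. Each
of them determines a $p$-subgroup $P$ up to conjugacy, and comes from a unique
irreducible equivariant twisted module for the Brauer quotient $V(P)$. Twisted
modules for $V$ itself are not enough, even for free bosons.
\end{small}

\section{Introduction}

The basic problem of orbifold theory is to find the irreducible modules for the
fixed point subalgebra $V^G$ of a vertex algebra $V$ under a finite group $G$.
Over the complex numbers the answer predicted in \cite{DVVV} is that they are
the irreducible constituents of the twisted $V$-modules. Dong and Nagatomo
proved this for the free bosonic orbifold $M(1)^+$ by finding generators and
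relations in Zhu's algebra \cite{DN1}, \cite{DN2}. It is now known for every
strongly rational $V$ and every $G$; see \cite{DRX}, \cite{R}. The decomposition
of a given twisted module is described in \cite{DM}, \cite{MT}, \cite{DRY}.

Vertex algebras in characteristic $p$ with an action of a group of order
divisible by $p$ are the subject of modular moonshine \cite{BR}. Modules and
twisted modules in prime characteristic have been studied in \cite{DR},
\cite{LM}, \cite{JMW}. In this paper we treat the orbifold problem in
characteristic $p$ for every $\N$-graded vertex algebra with finite dimensional
weight spaces and every finite group. We do not assume that $V$ is simple,
rational or finitely generated.

The classical answer is false in this setting. In characteristic $3$ there is a
group $G$ of order $3$ acting on $M(1)$ and an irreducible $M(1)^G$-module which
is not even a subquotient of a twisted module attached to $G$. It is built from
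the twisted sector of the involution $-1$, although $-1\notin G$
(Proposition \ref{example}).

The correct answer involves all $p$-subgroups $P$ of $G$. The \emph{Brauer
quotient}
\[
V(P)=V^P\Big/\sum_{Q<P}\Tr_Q^P(V^Q)
\]
is a vertex algebra on which $G(P)=N_G(P)/P$ acts. We have $V(1)=V$, and for
$|P|=p$ we get the Tate cohomology $\hat H^0(P,V)$, the construction behind
modular moonshine. Let $X$ be an irreducible $G(P)$-equivariant twisted
$V(P)$-module, and let $L(P,X)$ be the image of $\sum_{h\in G(P)}h$ on $X$. Our
main result, Theorem \ref{main}, is that \emph{$L(P,X)$ is zero or an irreducible
$V^G$-module, and every irreducible ordinary $V^G$-module is of this form for a
pair $(P,X)$ which is unique up to conjugacy and isomorphism.} As an application
we obtain an analogue of Steinberg's tensor product theorem for symmetric
orbifolds (Theorem \ref{steinberg}).

The main difficulty is to produce a twisted module from an abstract
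$V^G$-module $M$. Correlation functions of $G$-invariant combinations of fields
of $V$ make sense on $M$, but only as formal series near the diagonal, where no
monodromy is visible. In characteristic $p$ a power series in $t-1$ is a measure
on $\Z_p$, the monomial $t^\alpha$ being the point mass at $\alpha$. So the
exponents of a correlation function are defined before it has been continued.
We use a determinant relation of size $|G|+1$ to show that they are finite in
number, and then that they are rational. A maximal nonzero minor gives the
truncation property of the reconstructed fields. This takes the place of the
calculation in Zhu's algebra. The passage to general $P$ is an adaptation of
Green's theory of defect groups and of the Brauer morphism \cite{G}, \cite{Br},
\cite{Th}.

The scope of the result is as follows. It concerns ordinary modules, that is,
graded modules which are bounded below and have finite dimensional homogeneous
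subspaces. We do not classify weak modules. The twisted modules for the algebras
$V(P)$ are the input of the classification, as the twisted $V$-modules are in
characteristic zero.

Section 2 contains definitions and general lemmas. Correlation functions are
studied in Section 3, and the twisted modules are constructed in Section 4.
Section 5 deals with vertices and Brauer quotients. The classification and its
applications are in Section 6.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $\N$
is the set of nonnegative integers, $\Z_p$ is the ring of $p$-adic integers and
$\Z_{(p)}=\Z_p\cap\Q$.

\section{Preliminaries}

We first recall the relation between power series and $p$-adic measures. We then
define the modules to be used and prove the easier half of the classification.

\subsection{Power series as measures}

Let $\Lambda_n=k[[z_1,\dots,z_n]]$ and $t_i=1+z_i$. Since
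$t_i^{p^a}-1=z_i^{p^a}$, the ring $\Lambda_n$ is the inverse limit of the group
algebras of $(\Z/p^a\Z)^n$. Thus an element $f\in\Lambda_n$ is a $k$-valued
measure on $\Z_p^n$, that is, a finitely additive function on the compact open
subsets (cf.~\cite{W}). For $\alpha\in\Z_p^n$ the monomial
$t^\alpha=\prod(1+z_i)^{\alpha_i}$ is the point mass at $\alpha$. We write
$\supp f$ for the complement of the largest open set on which the measure
vanishes identically.

We say that $f$ is \emph{homogeneous of degree $d\in\Z$} in the variables $t_i$,
$i\in I$, if the substitution $t_i\mapsto\lambda t_i$ $(i\in I)$ multiplies $f$
by $\lambda^d$. Here $\lambda-1$ is a new formal variable.

\begin{lemma}\label{measure}
{\rm(i)} The $t^\alpha$ are linearly independent, and $f$ is a linear
combination of them if and only if $\supp f$ is finite.

\noindent{\rm(ii)} $\supp(t^\alpha f)=\alpha+\supp f$. If $f_1,f_2$ depend on
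disjoint sets of variables, then $\supp(f_1f_2)=\supp f_1\times\supp f_2$.

\noindent{\rm(iii)} $f$ is homogeneous of degree $d$ in the $t_i$, $i\in I$, if
and only if $\sum_{i\in I}\alpha_i=d$ on $\supp f$. In particular, the support
of a finite sum of homogeneous elements of distinct degrees is the union of
their supports.
\end{lemma}
\begin{proof}
By compactness a measure vanishes on every compact open set which misses its
support. This gives (i). Part (ii) describes a translate and a product measure.
For (iii), let $\sum c_\alpha t^\alpha$ be the image of $f$ in
$k[(\Z/p^a\Z)^n]$. Homogeneity says that, for every $a$, $c_\alpha=0$ unless
$\sum_{i\in I}\alpha_i\equiv d$ modulo $p^a$.
\end{proof}

For $A,B\subset\Z_p^n$ we write $A\prec B$ if $A\subset B+E$ for a finite set
$E\subset\Z^n$. Thus $\supp(cf)\prec\supp f$ for a Laurent polynomial $c$.

\subsection{Modules}

All vertex algebras are over $k$ and are graded: $V=\bigoplus_{n\in\N}V_n$ with
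$\dim V_n<\infty$, $\unit\in V_0$ and $\wt(u_nv)=\wt u+\wt v-n-1$. No conformal
vector is required. We write $e^{zD}v=Y(v,z)\unit$. Automorphisms preserve
weights, and subalgebras and ideals are graded. The formal calculus of
\cite{LL} will be used, with divided powers of derivatives.

A \emph{fractional $V$-module} is a $\Q$-graded space $N=\bigoplus N(r)$ with a
linear map $v\mapsto Y_N(v,t)=\sum v_nt^{-n-1}\in\Hom(N,N((t^{1/e})))$, for some
$e$ prime to $p$, such that the following hold.

\medskip
\noindent(M1) $Y_N(\unit,t)=1$ and $v_nN(r)\subset N(r+\wt v-n-1)$.

\noindent(M2) $(s-t)^n[Y_N(u,s),Y_N(v,t)]=0$ for large $n$.

\noindent(M3) $z^nY_N(Y(u,z)v,t)=\bigl((s-t)^nY_N(u,s)Y_N(v,t)\bigr)\big|_{s=t+z}$
for large $n$.
\medskip

\noindent
Here $(t+z)^r$ is expanded in nonnegative powers of $z$, which makes sense for
$r\in\Z_{(p)}$. This is a graded version of a notion of Tanabe \cite{Ta}. We call
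$N$ a \emph{$V$-module} if only integral powers of $t$ occur. Then (M2) and (M3)
are equivalent to the Jacobi identity. A \emph{weak} $V$-module is defined in the
same way without a grading.

Fix an isomorphism $\zeta$ of $\Z_{(p)}/\Z$ onto the group of roots of unity in
$k$, and let $\sigma$ be the substitution $t^r\mapsto\zeta(r)t^r$. For an
automorphism $g$ of order prime to $p$, a fractional module is
\emph{$g$-twisted} if $Y_N(gv,t)=\sigma Y_N(v,t)$ for all $v$.

Submodules of graded modules are graded, and modules which differ by a shift of
degrees are regarded as isomorphic. We call $N$ \emph{ordinary} if the $N(r)$ are
finite dimensional and vanish for small $r$. An irreducible ordinary $V$-module
is always normalized to be $\N$-graded with $N(0)\ne0$.

\begin{lemma}\label{span}
Let $N$ be a fractional module and $x\in N$ homogeneous. Then the span
$V\cdot x$ of the vectors $v_nx$ is a submodule.
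\end{lemma}
\begin{proof}
Write $(s-t)^nY_N(u,s)Y_N(v,t)x=\sum x_{ab}s^at^b$. By (M2) both $a$ and $b$ are
bounded below. By (M3) the coefficients of the finite sum
$\sum_{a+b=d}x_{ab}(1+z)^a$ lie in $V\cdot x$ for each $d$. So
$x_{ab}\in V\cdot x$ by Lemma \ref{measure} (i). Now divide by $(s-t)^n$,
expanding in nonnegative powers of $t$.
\end{proof}

\begin{lemma}\label{density}
If $M$ is an irreducible ordinary $V$-module, every linear map $M(j)\to M(i)$ is
the restriction of a finite sum of operators $v_n$.
\end{lemma}
\begin{proof}
We may assume that $M(i),M(j)\neq0$. They are simple modules for the degree zero
part of the algebra generated by the $v_n$. By Burnside's theorem, the part of
degree $i-j$ induces a nonzero $(\End M(i),\End M(j))$-bimodule of maps, and hence
all maps. Apply Lemma \ref{span} to a basis of $M(j)$, regarded as one vector in
a direct sum of copies of $M$.
\end{proof}

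Two fields are called \emph{local} if they satisfy the relation in (M2).

\begin{lemma}\label{dedekind}
Let $(N,Y_N)$ be an irreducible fractional module.

\noindent{\rm(i)} A nonzero homogeneous field $a(t)$ which is local with all
$Y_N(v,s)$ annihilates no nonzero vector.

\noindent{\rm(ii)} Let $Y_1,\dots,Y_q$ be distinct irreducible fractional module
structures on the graded space $N$, all of whose fields are mutually local. Then
they are linearly independent.
\end{lemma}
\begin{proof}
(i) If $a(t)x=0$ then $(s-t)^na(t)Y_N(v,s)x=0$, and the factor $(s-t)^n$ can be
cancelled in $N((t^{1/e}))((s^{1/e}))$. So the kernel of $a(t)$ is a submodule.

(ii) We follow Dedekind's argument. Suppose that $\sum c_iY_i=0$ with $c_1\ne0$.
Lemma \ref{span}, applied to $(x,\dots,x)\in\bigoplus(N,Y_i)$, shows that
$\sum_ic_iY_i(v^1,t_1)\cdots Y_i(v^n,t_n)=0$ for all $n\geq0$ and all $v^j$. For
$j\ge2$ choose a homogeneous $v^j$ with $Y_1(v^j,t)\ne Y_j(v^j,t)$, and consider
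\[
\sum_ic_i\prod_{j=2}^q\bigl(Y_i(v^j,t_j)-Y_j(v^j,t_j)\bigr).
\]
After multiplication by powers of the $t_j-t_l$ the fields commute. Expanding
the product, we see from the relations just found that the sum is zero. But only
the term $i=1$ is present, and it is nonzero by (i).
\end{proof}

\subsection{Equivariant twisted modules}\label{equivariant}

Let a finite group $G$ act on $V$, not necessarily faithfully, and put
$T=\sum_{g\in G}g$. Then $TV$ is an ideal of $V^G$. An \emph{equivariant twisted
module} is a fractional module $X$ with an action of $G$ of degree zero such that
$hY_X(v,t)h^{-1}=Y_X(hv,t)$, and such that $X$ is a sum of $g$-twisted submodules
for various $g\in G$ of order prime to $p$. It is \emph{irreducible} if it is
nonzero and has no nonzero proper $G$-stable submodule. Clearly $X$ is a
$V^G$-module and $TX$ is a submodule.

Until the end of Section 4 we fix a subalgebra $U$ with
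\[
TV\subset U\subset V^G.
\]

\begin{proposition}\label{unique}
Let $X$ be an irreducible equivariant twisted module with $TX\ne0$. Then $TX$ is
an irreducible $U$-module on which $TV$ acts nontrivially, and it determines $X$
up to isomorphism.
\end{proposition}
\begin{proof}
Let $0\neq m\in TX$ be homogeneous. The submodule $V\cdot m$ is $G$-stable, so it
is $X$. Hence $TX=T(V\cdot m)=(TV)\cdot m$. This proves the first assertion.

Let $\Gamma\subset X_1\oplus X_2$ be the graph of a $U$-isomorphism
$TX_1\to TX_2$, which we may take to be of degree zero. Then $Z=V\cdot\Gamma$ is
a $G$-stable submodule which projects onto both summands, and $TZ\subset\Gamma$.
So $Z$ contains neither summand, and it is the graph of an isomorphism.
\end{proof}

\section{Correlation functions}

In this section and the next, $M$ is an irreducible ordinary $U$-module on which
$TV$ acts nontrivially. We attach formal correlation functions to $M$ and prove
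that they are algebraic. The letters $m$ and $m'$ denote homogeneous elements of
$M$ and of its graded dual.

\subsection{Definition and factorization}

By a \emph{tensor} of length $n$ we mean an element $\xi$ of some
$V_{w_1}\otimes\cdots\otimes V_{w_n}$. Set $\wt\xi=\sum w_i$ and
$\delta_\xi(z)=\prod_{i<j}(z_i-z_j)^{2(w_i+w_j)}$. We extend
\[
[v^1\otimes\cdots\otimes v^n](z)=\delta_\xi(z)Y(v^1,z_1)\cdots Y(v^n,z_n)\unit
\in V[[z_1,\dots,z_n]]
\]
by linearity. This series is unchanged when the factors and the variables are
permuted simultaneously. Define a polynomial $Q$ by
$\delta_{\xi\otimes\eta}(z,w)=\delta_\xi(z)\delta_\eta(w)Q(z,w)$. Translation
covariance and associativity in $V$ give
\begin{gather}
[\xi](y+z)=e^{yD}[\xi](z),\label{translate}\\
Q(y+z,w)\,Y([\xi](z),y)[\eta](w)=[\xi\otimes\eta](y+z,w),\label{assoc}
\end{gather}
where $y+z=(y+z_1,\dots,y+z_n)$.

The group $G$ acts diagonally on tensors. A tensor $T\xi$ of positive length is
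called a \emph{trace tensor}. Note that $T\xi\otimes\eta=T(\xi\otimes\eta)$ if
$\eta$ is invariant. We call $\xi$ \emph{neutral} if $[\xi]$ has coefficients in
$U$. Trace tensors and homogeneous elements of $U$ are neutral, and by
(\ref{assoc}) so are tensor products of neutral tensors. For neutral $\xi$ we
define the \emph{correlation functions}
\[
f(m',\xi,m)=\langle m',Y_M([\xi](z),1)m\rangle\in\Lambda_n,\qquad
F(m',\xi,m)=\delta_\xi^{-1}f(m',\xi,m),
\]
and regard them as functions of $t_i=1+z_i$.

\begin{lemma}\label{basic}
{\rm(i)} $f(m',\xi,m)$ is homogeneous in $t_1,\dots,t_n$ of degree
$\deg m'-\deg m-\wt\xi+\deg\delta_\xi$.

\noindent{\rm(ii)} Let $\xi$ be a trace tensor, and let $\xi^y$ be obtained by
applying $u\otimes v\mapsto Y(u,y)v$ to its first two factors. The coefficients
of $\xi^y$ are trace tensors, and as Laurent series in $y$,
\[
F(m',\xi,m)(t_2+y,t_2,\dots,t_n)=F(m',\xi^y,m)(t_2,\dots,t_n).
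\]
\end{lemma}
\begin{proof}
Let $d$ be the number in (i). Counting weights gives
\begin{equation}\label{scale}
\langle m',Y_M([\xi](\lambda z),\lambda)m\rangle=\lambda^df(m',\xi,m).
\end{equation}
Since $\lambda t_i=1+(\lambda-1)+\lambda z_i$, the left side is
$f(m',\xi,m)(\lambda t)$ by (\ref{translate}). Part (ii) is the image of the
identity (M3) for $V$ under $a\mapsto\langle m',Y_M(a,1)m\rangle$.
\end{proof}

Let $\xi,\eta$ be neutral, with variables $s_i=1+z_i$ and $t_j=1+w_j$. For
$l\in\N$ take dual bases $\{e_\nu\}$, $\{e_\nu'\}$ of $M(l)$ and $M(l)^*$, and put
\[
\phi_l=\sum_\nu f(m',\xi,e_\nu)(s)\,f(e_\nu',\eta,m)(t).
\]
It is homogeneous in $t$ of degree $d_l=l-\deg m-\wt\eta+\deg\delta_\eta$.

\begin{lemma}\label{factor}
$f(m',\xi\otimes\eta,m)$ is a finite sum of elements $f_d$, homogeneous of degree
$d\in\Z$ in $t$, and
\begin{equation}\label{factoreq}
\sum_d\lambda^df_d=Q(s,\lambda t)\sum_{l\geq0}\lambda^{d_l}\phi_l
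\end{equation}
as Laurent series in an indeterminate $\lambda$.
\end{lemma}
\begin{proof}
Multiply the Jacobi identity on $M$ for $[\xi](z)$ and $[\eta](w)$ by $Q(y+z,w)$,
where $y$ is the variable of the iterate. By (\ref{assoc}) the iterate then has
no negative powers of $y$. It follows that
\[
H=Q(x_1+z,x_2+w)\langle m',Y_M([\xi](z),x_1)Y_M([\eta](w),x_2)m\rangle
\]
is unchanged if the two operators are interchanged, that its coefficients in
$z,w$ are Laurent polynomials in $x_1,x_2$, and that its value at $x_1=x_2=1$ is
$f(m',\xi\otimes\eta,m)$. Put $x_1=1$, $x_2=\lambda$ and replace $w$ by
$\lambda w$. By (\ref{scale}), $H$ becomes the right side of (\ref{factoreq}).
The same calculation in the opposite order shows that the powers of $\lambda$
are bounded above. So $H$ is a Laurent polynomial in $\lambda$, and we take $f_d$
to be its coefficients.
\end{proof}

The polynomial $Q(s,\lambda t)$ is invertible in $k[s^{\pm1},t][[\lambda]]$.
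Therefore
\begin{equation}\label{extract}
\phi_l=\sum_dc_{l,d}f_d
\end{equation}
with Laurent polynomials $c_{l,d}$ which do not depend on $m'$. By Lemma
\ref{measure}, $\supp\phi_l\prec\supp f(m',\xi\otimes\eta,m)$.

We say that $A\subset\Z_p^n$ is \emph{controlled by} $\xi$ if $A\prec B$, where
$B$ is a finite union of sets $\supp f(m',\xi,m)$.

\begin{lemma}\label{product}
If $A$ is controlled by $\xi$ and $B$ by $\eta$, then $A\times B$ is controlled
by $\xi\otimes\eta$.
\end{lemma}
\begin{proof}
It is enough to take $A=\supp f_1$ and $B=\supp f_2$, where
$f_1=f(m_1',\xi,m_1)$ and $f_2=f(m_2',\eta,m_2)$. Let $m_1\in M(i)$ and
$m_2'\in M(j)^*$. For homogeneous $u\in U$ apply (\ref{extract}) to
$f(m_1',\xi\otimes u\otimes\eta,m_2)$, first between $\xi$ and $u\otimes\eta$
with $l=i$, and then between $u$ and $\eta$ with $l=j$. The result is an integral
power of the variable of $u$ times
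\[
h_u=\sum_{\nu,\mu}f(m_1',\xi,e_\nu)\,\langle e'_\nu,Y_M(u,1)e_\mu\rangle\,
f(e'_\mu,\eta,m_2),
\]
where $e_\nu$ and $e_\mu$ run over bases of $M(i)$ and $M(j)$. Hence
$\supp h_u\prec C$, where $C$ is obtained from
$\supp f(m_1',u\otimes\xi\otimes\eta,m_2)$ by omitting the coordinate of $u$. By
(\ref{factoreq}), applied between $u$ and $\xi\otimes\eta$, the set $C$ is
controlled by $\xi\otimes\eta$. Finally, Lemma \ref{density} for the map
$x\mapsto\langle m_2',x\rangle m_1$ shows that $f_1f_2$ is a finite sum of
functions $h_u$.
\end{proof}

\subsection{The determinant relation}

Let $a^1,\dots,a^r\in V$ be homogeneous and let $\beta_1,\dots,\beta_r$ be
tensors, possibly of length zero. For $\pi\in S_r$ set
\[
\xi_\pi=\sum_{g_1,\dots,g_r\in G}g_{\pi(1)}a^1\otimes\cdots\otimes
g_{\pi(r)}a^r\otimes g_1\beta_1\otimes\cdots\otimes g_r\beta_r .
\]
Up to the order of the factors this is
$\bigotimes_jT(a^j\otimes\beta_{\pi(j)})$. Put
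\[
\Delta(a^1,\dots,a^r;\beta_1,\dots,\beta_r)=\sum_{\pi}\sgn(\pi)\xi_\pi .
\]
If $g_i=g_j$ with $i\neq j$, the terms for $\pi$ and $(i\,j)\pi$ cancel. So, as
in the second fundamental theorem of invariant theory,
\begin{equation}\label{det}
\Delta(a^1,\dots,a^r;\beta_1,\dots,\beta_r)=0\quad\text{if } r>|G|.
\end{equation}

\begin{lemma}\label{close}
Let $r=|G|+1$, and for $1\le j\le r$ let $A_j\subset\Z_p$ be the projection of
$\supp f(m_j',T(a^j\otimes\beta_j),m_j)$ to the first coordinate. There is a
finite set $E\subset\Z$ such that, for every choice of $\alpha_j\in A_j$, we have
$\alpha_i-\alpha_j\in E$ for some $i\ne j$.
\end{lemma}
\begin{proof}
Denote the coordinate belonging to $a^j$ by $\alpha_j$, and the sum of the
coordinates belonging to $\beta_j$ by $\gamma_j$. Let $A$ be the product of the
$r$ supports. By Lemma \ref{basic} (i), each $\alpha_j+\gamma_j$ is a constant
integer on $A$.

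By Lemma \ref{product}, $A$ is controlled by $\xi_1$, and by (\ref{det}),
$\xi_1=-\sum_{\pi\ne1}\sgn(\pi)\xi_\pi$. Hence $A\prec B$, where $B$ is a finite
union of sets $\supp f(m',\xi_\pi,m)$ with $\pi\neq1$. On such a set
$\alpha_j+\gamma_{\pi(j)}$ takes finitely many values, all integers, by Lemma
\ref{factor} with $\eta=T(a^j\otimes\beta_{\pi(j)})$. Subtracting, we find a
finite $E\subset\Z$ such that each point of $A$ satisfies
$\alpha_j-\alpha_{\pi(j)}\in E$ for some $\pi\ne1$ and all $j$.
\end{proof}

\subsection{Finiteness}

\begin{proposition}\label{algebraic}
There is an integer $e\le|G|$, prime to $p$, such that
\[
f(m',\xi,m)\in k[t_1^{\pm1/e},\dots,t_n^{\pm1/e}]
\]
for every trace tensor $\xi$ and all $m,m'$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{close} to $r$ copies of one function. An infinite subset of
$\Z_p$ contains $r$ elements none of whose differences lies in a given finite
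set. So the first projection of $\supp f(m',\xi,m)$ is finite. By symmetry all
projections are finite, and $f(m',\xi,m)$ is a linear combination of monomials.

Let $R\subset\Z_p/\Z$ be the set of classes of all exponents in all these
functions. It is not empty, because $TV$ acts nontrivially, and $|R|\le|G|$ by
Lemma \ref{close}. We claim that $R+R\subset R$.

Let $\rho,\rho'\in R$. By Lemma \ref{product} and symmetry there is a trace
tensor $\xi$ such that some $f(m',\xi,m)$ contains a monomial $t^\alpha$ with
$\alpha_1\in\rho$ and $\alpha_2\in\rho'$. The span of the monomials, localized at
the $t_i-t_j$, is graded by $(\Z_p/\Z)^n$. Decompose $F(m',\xi,m)$ according to
the class of $\alpha_1+\alpha_2$. The substitution $t_1=t_2+y$ is injective, and
it takes the part of class $\rho+\rho'$ to the part in which the exponent of
$t_2$ has class $\rho+\rho'$. So $\rho+\rho'\in R$ by Lemma \ref{basic} (ii).

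Thus $R$ is a finite subgroup of $\Z_p/\Z$. It lies in $\Z_{(p)}/\Z$, and
therefore equals $\frac1e\Z/\Z$ with $e$ prime to $p$.
\end{proof}

\section{Construction of twisted modules}

We now construct an equivariant twisted module $X$ with $TX=M$. The first step is
the usual reconstruction of fields from correlation functions. The truncation
property and the existence of the twisting automorphisms need separate
arguments.

\subsection{The space $X$}

Let $\iota$ denote expansion of each $(t_i-t_j)^{-1}$, $i<j$, in nonnegative
powers of $t_j$. By Proposition \ref{algebraic} it can be applied to
$F(m',\xi,m)$ for a trace tensor $\xi$. If each of $\xi,\eta$ is a trace tensor or
an element of $U$, then (\ref{factoreq}) reads
\begin{equation}\label{sew}
\iota F(m',\xi\otimes\eta,m)=\sum_\nu\iota F(m',\xi,e_\nu)\,
\iota F(e_\nu',\eta,m),
\end{equation}
where $e_\nu$ runs over a homogeneous basis of $M$.

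Let $\calt$ be the tensor algebra of $V\otimes k[t^{\pm1/e}]$. We write
$v_n=v\otimes t^n$, give it degree $\wt v-n-1$, and put
$v(t)=\sum v_nt^{-n-1}$. For $\xi=v^1\otimes\cdots\otimes v^n$ let
$\xi(t_1,\dots,t_n)=v^1(t_1)\cdots v^n(t_n)$, and extend this notation linearly.
By Lemma \ref{basic} (i) the formulas
\[
\tau(1\otimes m)=|G|m,\qquad
\langle m',\tau(\xi(t_1,\dots,t_n)\otimes m)\rangle=\iota F(m',T\xi,m)
\]
define a linear map $\tau:\calt\otimes M\to M$ of degree zero. Let $G$ act on
$\calt\otimes M$ through the first factor, so that $\tau$ is invariant. Set
\[
X=(\calt\otimes M)/\{x\mid\tau(\calt x)=0\}.
\]
This is a graded $\calt$-module with a compatible action of $G$.

\begin{lemma}\label{space}
{\rm(i)} The map $m\mapsto1\otimes m$ embeds $M$ in $X$, and $T=\tau$ on $X$. In
particular $TX=M$.

\noindent{\rm(ii)} For $u\in U$ the series $u(t)$ has only integral powers on
$X$, and it restricts to $Y_M(u,t)$ on $M$.

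\noindent{\rm(iii)} $X$ satisfies {\rm(M1)} and {\rm(M2)}.

\noindent{\rm(iv)} $X$ is generated over $\calt$ by any nonzero $m$, and it has
no nonzero proper graded $G$-stable $\calt$-submodule.
\end{lemma}
\begin{proof}
For a tensor $\beta$ we have $T(\beta\otimes u)=T\beta\otimes u$ and
$T(\beta\otimes T\xi)=T\beta\otimes T\xi$. So (\ref{sew}) gives, for all
$c\in\calt$ and $x\in\calt\otimes M$,
\[
\tau(c\,u(t)\otimes m)=\tau(c\otimes Y_M(u,t)m),\qquad
\tau(c\,Tx)=\tau(c\otimes\tau(x)).
\]
By the first equality $M\to X$ commutes with $U$. It is nonzero since
$\tau(v(t)\otimes m)=Y_M(Tv,t)m$, and so it is injective. This formula also shows
that $\tau$ is surjective. The second equality now gives (i). The variable of a
factor $u\in U$ has integral exponents in every correlation function, by Lemma
\ref{factor} with $\eta=u$. This completes (ii).

Inserting a factor $\unit$ does not change $F$. The function $F$ is symmetric,
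and its pole along $t_i=t_j$ has order at most $2(w_i+w_j)$. These facts give
(iii). Finally, if $0\neq x\in X$ is homogeneous, then $T(cx)=\tau(cx)\ne0$ for
some homogeneous $c\in\calt$. A nonzero $m$ generates $M$ by (ii), and $M$
generates $X$.
\end{proof}

By (i), for a trace tensor $\xi$ the series $\xi(t_1,\dots,t_n)m$ has coefficients
in $M$, and its matrix coefficients are the $\iota F(m',\xi,m)$.

\subsection{Truncation}

\begin{lemma}\label{truncation}
$v(t)x\in X((t^{1/e}))$ for all $v\in V$ and $x\in X$.
\end{lemma}
\begin{proof}
Let $r$ be maximal such that some
$\Delta=\Delta(a^1,\dots,a^r;\beta_1,\dots,\beta_r)$ has a nonzero correlation
function. Then $1\le r\le|G|$ by (\ref{det}). Fix $\Delta$, call its variables
$y=(y_1,y_2,\dots)$, and fix $m$ with $\Delta(y)m\ne0$.

Let $v$ be homogeneous, and let $\Delta_j$ be obtained from $\Delta$ by replacing
$a^j$ by $v$. Consider
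\[
\eta=\Delta\otimes v-\sum_{j=1}^ra^j\otimes\Delta_j .
\]
Here the factors in each term are arranged as in $\Delta\otimes v$, so that the
one coming from $a^j$ is in place $j$ and the one coming from $v$ is last. For any
tensor $\beta$, expansion of the determinant according to the vector paired with
$\beta$ gives, up to the order of the factors,
\[
T(\beta\otimes\eta)=\Delta(a^1,\dots,a^r,v;\beta_1,\dots,\beta_r,\beta).
\]
Its correlation functions vanish by the choice of $r$. Hence $\eta(y,t)m=0$ in
$X$.

Multiply by $\delta=\delta_\Delta(y)$, so that the fields in the variables $y$
commute. If $\hat y_j$ denotes $y$ without $y_j$, we get
\[
\delta\,\Delta(y)v(t)m=\sum_j\delta\,a^j(y_j)\Delta_j(\hat y_j,t)m .
\]
The series $\Delta_j(\hat y_j,t)m$ has coefficients in $M$, whose degrees are
bounded below. So the coefficient of each monomial in $y$ on the right side lies
in $X((t^{1/e}))$. By (M2) the same is true of
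\begin{equation}\label{lowest}
\prod_i(t-y_i)^n\cdot v(t)\,\delta\,\Delta(y)m
\end{equation}
for large $n$. The series $\delta\,\Delta(y)m$ is nonzero, has coefficients in
$M$, and its total degree in $y$ is bounded below. Let $m_1y^\gamma$ be a nonzero
term of least total degree. The coefficient of $y^\gamma$ in (\ref{lowest}) is a
power of $t$ times $v(t)m_1$. Thus $v(t)m_1\in X((t^{1/e}))$, and $m_1$ does not
depend on $v$.

Suppose that the lemma holds for a vector $x$ and all $v$. Then the powers of both
variables in $(s-t)^nv(t)u(s)x=(s-t)^nu(s)v(t)x$ are bounded below. Induction on
the power of $s$ shows that the lemma holds for each $u_lx$. Since $m_1$ generates
$X$, it holds for all vectors.
\end{proof}

\begin{lemma}\label{fractional}
$X$ is a fractional $V$-module with $Y_X(v,t)=v(t)$.
\end{lemma}
\begin{proof}
Only (M3) remains. It suffices to check it after applying
$\langle m',\tau(c\,\cdot\,c'\otimes m)\rangle$ with $c,c'\in\calt$. The
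generating functions of these values on $(s-t)^nu(s)v(t)$ are the series
$(s-t)^n\iota F(m',T(\beta\otimes u\otimes v\otimes\beta'),m)$. For large $n$,
depending only on $u$ and $v$, there is no pole at $s=t$, and the coefficient of
a monomial in the other variables is a Laurent polynomial in $s^{1/e},t^{1/e}$.
So the substitution $s=t+z$ commutes with $\iota$, and (M3) follows from Lemma
\ref{basic} (ii).
\end{proof}

\subsection{The twisting automorphisms}

\begin{theorem}\label{free}
The map $X\mapsto TX$ is a bijection from the isomorphism classes of irreducible
equivariant twisted modules for which $TX$ is nonzero and ordinary, onto the
isomorphism classes of irreducible ordinary $U$-modules on which $TV$ acts
nontrivially.
\end{theorem}
\begin{proof}
By Proposition \ref{unique} and Lemmas \ref{space} and \ref{fractional}, we only
have to show that the module $X$ constructed from $M$ is a sum of twisted
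modules. Being cyclic, $X$ has a maximal submodule $X_0$, and
$\bigcap_hhX_0=0$. So $X$ is a finite direct sum of modules $N=X/hX_0$. These are
all isomorphic as $U$-modules, and hence $TV$ acts nontrivially on each.

The maps $Y_N\circ h$ and $\sigma Y_N\circ h$, $h\in G$, are irreducible
fractional module structures on $N$. Their fields are mutually local because
$\sigma$ fixes polynomials. By Lemma \ref{space} (ii),
\[
\sum_{h\in G}\sigma Y_N\circ h=\sum_{h\in G}Y_N\circ h\ne0.
\]
By Lemma \ref{dedekind} (ii) some term on the left equals some term on the right.
So $\sigma Y_N=Y_N\circ g$ for some $g\in G$. Choose $a\equiv1$ modulo $e$ which
is divisible by a large power of $p$. Then $g^a$ has order prime to $p$, and
$Y_N\circ g^a=\sigma^aY_N=\sigma Y_N$.
\end{proof}

\subsection{Simple vertex algebras}\label{simple}

Suppose that $V$ is simple and $G$ acts faithfully. We show that the conditions
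on $TX$ in Theorem \ref{free} then just say that $X$ is ordinary. The next lemma
is the analogue of a condition in the Galois theory of rings \cite{CHR}.

\begin{lemma}\label{galois}
There are finitely many homogeneous $a^i,b^i\in V$ and $n_i\in\Z$ such that
$\sum_ia^i_{n_i}(gb^i)=\delta_{g,1}\unit$ for all $g\in G$.
\end{lemma}
\begin{proof}
The ideal generated by a submodule $L\subset V$ is spanned by the coefficients of
$e^{zD}L$, and so has the same weight zero part as $L$. Hence $V$ is an
irreducible $V$-module. Let $Z\subset\bigoplus_{g\in G}V$ be the submodule
generated by the vectors $(gb)_g$, $b\in V$. If it were proper, Schur's lemma
would give a nontrivial relation $\sum c_gg=0$ on $V$, contrary to Lemma
\ref{dedekind} (ii). So $Z$ contains $(\delta_{g,1}\unit)_g$, and we apply Lemma
\ref{span}.
\end{proof}

\begin{proposition}\label{ordinary}
Let $X$ be an irreducible equivariant twisted module. Then $TX\ne0$, and $X$ is
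ordinary if and only if $TX$ is.
\end{proposition}
\begin{proof}
Take $n$ large enough for (M2) and (M3) for all pairs from the set
$\{ga^i,gb^i\}$. For $0\ne x\in X(j)$ put
\begin{align*}
H_i(s,t)&=(s-t)^nY_X(a^i,s)\,T\bigl(Y_X(b^i,t)x\bigr)\\
&=(s-t)^n\sum_gY_X(gb^i,t)Y_X(a^i,s)gx .
\end{align*}
By (M3) and Lemma \ref{galois}, $x=\sum_i\Res_zz^{n_i-n}H_i(t+z,t)$. So some $H_i$
has a nonzero coefficient of degree $j$, at a monomial $s^\alpha t^\beta$ with
$\alpha+\beta=n-\wt a^i-\wt b^i$. The two expressions for $H_i$ give a nonzero
coefficient $x''$ of $T(Y_X(b^i,t)x)$ at a power at most $\beta$, and a nonzero
coefficient $x'$ of some $Y_X(a^i,s)gx$ at a power at most $\alpha$. Then
\begin{equation}\label{bound}
\deg x'+\deg x''\le2j+n.
\end{equation}
In particular $TX\ne0$.

Suppose that $TX$ is ordinary, with degrees in $\N$. Then
$\deg x'+n\le2(j+n)$. If $j+n<0$, repeating this step $q$ times gives a nonzero
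vector of degree at most $2^q(j+n)$. It is a coefficient of a product of $q$
fields $Y_X(ha^i,s_l)$ applied to some $gx$. After multiplication by
$\prod_{l<l'}(s_l-s_{l'})^n$, the power of each variable in this product is at
least $-C$, with $C$ independent of $q$. So the vector has degree at least
$j-Cq-nq^2$, which is impossible for large $q$.

Thus $X(j)=0$ for $j<-n$. Now (\ref{bound}) gives $\deg x''\le2j+2n$. So $X(j)$
embeds in a finite direct sum of homogeneous subspaces of $TX$. The converse is
clear.
\end{proof}

Let $N$ be an irreducible ordinary $g$-twisted module, and let $G_N$ be the
stabilizer of its isomorphism class. By Schur's lemma $G_N$ acts projectively on
$N$, with a cocycle $c_N$. By Clifford theory the irreducible ordinary
equivariant twisted modules are the modules
\begin{equation}\label{clifford}
X=\operatorname{Ind}_{G_N}^G(N\otimes\rho),
\end{equation}
where $\rho$ is a simple module for the twisted group algebra
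$k^{c_N^{-1}}[G_N]$, and $(g,N,\rho)$ is taken up to $G$-conjugacy.

\section{Vertices and Brauer quotients}

It remains to deal with the modules annihilated by $TV$. We carry over the
arguments used for associative $G$-algebras \cite{G}, \cite{Br}, \cite{Th}.

\subsection{The vertex of an irreducible module}

For $H\le G$ let $\Tr_H^Ga=\sum_{g\in G/H}ga$, where $a\in V^H$. The image $V_H^G$
is an ideal of $V^G$. Grouping cosets into orbits gives the Mackey formulas
\begin{align}
\Tr_H^Ga&=\sum_{g\in K\backslash G/H}\Tr^K_{K\cap gHg^{-1}}(ga),\label{mackey1}\\
(\Tr_K^Gb)_n\Tr_H^Ga&=\sum_{g\in K\backslash G/H}
\Tr^G_{K\cap gHg^{-1}}(b_n\,ga).\label{mackey2}
\end{align}
Let $M$ be an irreducible $V^G$-module. By Lemma \ref{dedekind} (i) and (M3), its
annihilator is \emph{prime}: if homogeneous $a,b\in V^G$ act nontrivially, so does
some $a_nb$. A subgroup $P$ which is minimal such that $V_P^G$ acts nontrivially
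is called a \emph{vertex} of $M$.

\begin{lemma}\label{vertex}
The vertices of $M$ form one conjugacy class of $p$-subgroups.
\end{lemma}
\begin{proof}
The ideal $V_H^G$ depends only on the conjugacy class of $H$, and it equals
$V_S^G$ for a Sylow $p$-subgroup $S$ of $H$. If $P$ and $P'$ are vertices, then by
primeness and (\ref{mackey2}) some $V^G_{P'\cap gPg^{-1}}$ acts nontrivially. So
$P'=gPg^{-1}$.
\end{proof}

\subsection{The Brauer morphism}

Let $P$ be a $p$-subgroup and $\Br_P:V^P\to V(P)$ the quotient map. Write
$T_P=\sum_{h\in G(P)}h$ and $U_P=\Br_P(V^G)$. Formula (\ref{mackey1}) with $K=P$
gives
\begin{equation}\label{brauer}
\Br_P(V_P^G)=T_PV(P),\qquad \Br_P(V_Q^G)=0\quad(Q<P).
\end{equation}
In particular $T_PV(P)\subset U_P\subset V(P)^{G(P)}$.

\begin{proposition}\label{reduction}
The irreducible $V^G$-modules with vertex $P$ are precisely the pullbacks of the
irreducible $U_P$-modules on which $T_PV(P)$ acts nontrivially.
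\end{proposition}
\begin{proof}
Such a pullback has vertex $P$ by (\ref{brauer}). Conversely, let $M$ have vertex
$P$, and let $u\in V^G$ be homogeneous with $\Br_Pu=0$. For $a\in V^P$ we have
$u_na\in\sum_{Q<P}V_Q^P$. Hence
\[
u_n\Tr_P^Ga=\Tr_P^G(u_na)\in\sum_{Q<P}V_Q^G,
\]
and this acts as zero on $M$. By primeness $u$ acts as zero. So $M$ is a
$U_P$-module, and $T_PV(P)$ acts nontrivially by (\ref{brauer}).
\end{proof}

\section{Classification of irreducible modules for $V^G$}

We combine the results of Sections 4 and 5, and then apply the classification to
symmetric orbifolds and to free bosons.

\subsection{The classification result}

For an irreducible $G(P)$-equivariant twisted $V(P)$-module $X$, let
$L(P,X)=T_PX$, with $V^G$ acting through $\Br_P$.

\begin{theorem}\label{main}
Let $V$ be a vertex algebra over $k$ and $G$ a finite group acting on $V$. Let
$P$ run over representatives of the conjugacy classes of $p$-subgroups of $G$.

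\noindent{\rm(i)} Each $L(P,X)$ is zero or an irreducible $V^G$-module with
vertex $P$.

\noindent{\rm(ii)} Every irreducible ordinary $V^G$-module is isomorphic to
$L(P,X)$ for exactly one $P$ and, up to isomorphism, exactly one $X$.

\noindent{\rm(iii)} Suppose that $V(P)$ is simple, and let $K$ be the kernel of
the action of $G(P)$ on it. If $p$ divides $|K|$, no irreducible module has vertex
$P$. Otherwise the irreducible ordinary modules with vertex $P$ correspond
bijectively to all the conjugacy classes of triples $(g,N,\rho)$ in
{\rm(\ref{clifford})}, formed for $V(P)$ and $G(P)/K$.
\end{theorem}
\begin{proof}
By Lemma \ref{vertex} and Proposition \ref{reduction} we are reduced to the
situation of Subsection \ref{equivariant}, with $(V,G,U)$ replaced by
$(V(P),G(P),U_P)$. Part (i) is then Proposition \ref{unique}, and (ii) is Theorem
\ref{free}. On $V(P)$ the operator $T_P$ is $|K|$ times the corresponding operator
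for $G(P)/K$. So (iii) follows from Theorem \ref{free} for this group and from
Subsection \ref{simple}.
\end{proof}

The source of the bijection in Theorem \ref{free} does not depend on $U$.
Comparing $U_P$ with $V(P)^{G(P)}$ gives an analogue of the Green correspondence.

\begin{corollary}\label{green}
Pullback along $\Br_P$ is a bijection from the isomorphism classes of irreducible
ordinary $V(P)^{G(P)}$-modules with trivial vertex onto those of irreducible
ordinary $V^G$-modules with vertex $P$.
\end{corollary}

If $p$ does not divide $|G|$, only $P=1$ occurs. The proof of Theorem \ref{free}
then shows that every irreducible ordinary $V^G$-module lies in an irreducible
$g$-twisted module for some $g\in G$.

\subsection{Symmetric orbifolds}

Let $W$ be a vertex algebra and $q$ a power of $p$. The Frobenius twist $W^{[q]}$
is an additive copy $\{w^{[q]}\}$ of $W$ with $(cw)^{[q]}=c^qw^{[q]}$, with
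weights multiplied by $q$, and with
\[
Y(u^{[q]},z)v^{[q]}=\sum_n(u_nv)^{[q]}z^{-q(n+1)}.
\]
The same formula defines $L^{[q]}$ for a $W$-module $L$. Since $e^{zD}$ on
$W^{[q]}$ is a series in $z^q$, the fields on any $W^{[q]}$-module are series in
$t^q$. Taking $n$ divisible by $q$ in (M2) and (M3), we see that
$L\mapsto L^{[q]}$ is a bijection on irreducible ordinary modules.

Write $W^{\langle n\rangle}=(W^{\otimes n})^{S_n}$. Call an irreducible ordinary
$W^{\langle n\rangle}$-module \emph{restricted} if its vertex is trivial. By
Theorem \ref{main} the restricted modules are the nonzero ordinary modules $TX$,
where $X$ is an irreducible $S_n$-equivariant twisted $W^{\otimes n}$-module.

\begin{theorem}\label{steinberg}
Every irreducible ordinary $W^{\langle n\rangle}$-module is uniquely of the form
\[
L_0\otimes L_1^{[p]}\otimes L_2^{[p^2]}\otimes\cdots,
\]
where $n=\sum n_ip^i$ with $n_i\in\N$, and $L_i$ is a restricted
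$W^{\langle n_i\rangle}$-module. All such products occur.
\end{theorem}
\begin{proof}
Let $V=W^{\otimes n}$, and let $P$ be a $p$-subgroup of $S_n$ with $n_i$ orbits of
size $p^i$. A basis of $W$ gives a basis of $V$ permuted by $P$, and its fixed
elements give a basis of $V(P)$. Replacing each $w^{[p^i]}$ by $w^{\otimes p^i}$ on
the corresponding orbit therefore defines an isomorphism of vertex algebras
\[
\bigotimes_i(W^{\otimes n_i})^{[p^i]}\cong V(P).
\]

Let $H$ be the product of the symmetric groups of the orbits. Then $N_H(P)/P$ acts
trivially on $V(P)$. If $P$ is not a Sylow subgroup of $H$, the order of this
group is divisible by $p$, so $T_PV(P)=0$ and $P$ is not a vertex. The remaining
classes of subgroups correspond to the sequences $(n_i)$. For them $G(P)$ maps
onto $\prod S_{n_i}$ by the Frattini argument, with kernel of order prime to $p$.
Thus $V(P)^{G(P)}=\bigotimes_i(W^{\langle n_i\rangle})^{[p^i]}$, and $T_PV(P)$ is
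the tensor product of the corresponding trace ideals.

By Corollary \ref{green} it remains to note that an irreducible ordinary module
$M$ for a tensor product $A\otimes B$ is uniquely a tensor product of irreducible
ordinary modules, and conversely. Let $\mathcal A,\mathcal B$ be the graded
algebras generated by the modes of $A,B$, and take a simple
$\mathcal A_0$-submodule $S\subset M(0)$. A proper submodule $R$ of $\mathcal AS$
has no degree zero part, and elements of $\mathcal B$ of negative degree
annihilate $\mathcal AS$. So $\mathcal BR\neq M$, and $R=0$. Hence $\mathcal AS$ is
irreducible and $M\cong\mathcal AS\otimes\Hom_A(\mathcal AS,M)$. Uniqueness and
the converse follow from Schur's lemma.
\end{proof}

\subsection{Free bosons}

Let $p$ be odd, let $\frakh$ be an $\ell$-dimensional space with a nondegenerate
symmetric form, and let $M(1)=S(\frakh\otimes t^{-1}k[t^{-1}])$ be the free
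bosonic vertex algebra. Let $\theta$ be the automorphism induced by $-1$. Theorem
\ref{main} shows that every irreducible ordinary $M(1)^+$-module lies in an
irreducible untwisted or $\theta$-twisted $M(1)$-module, as in \cite{DN2}. Theorem
\ref{steinberg} applies to $M(1)^{S_\ell}$, and to the invariants of the signed
permutation group, with $W$ the rank one $M(1)$ or $M(1)^+$.

We finish by showing that the Brauer quotients cannot be dispensed with. If $G$ is
a $p$-group, the only twisted modules attached to it are the untwisted ones.

\begin{proposition}\label{example}
Let $p=3$ and $\ell=4$. There are a group $G$ of order $3$ of isometries of
$\frakh$ and an irreducible ordinary $M(1)^G$-module which is not a subquotient of
any weak $M(1)$-module.
\end{proposition}
\begin{proof}
Let $\frakh=E\otimes E'$ be the product of two symplectic planes, and let $G$ be
generated by a transvection $g$ of $E$. Write $J_i$ for the indecomposable
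$kG$-module of dimension $i$. Then $J_3$ is free and
$J_2\otimes J_2\cong J_1\oplus J_3$.

The $\theta$-twisted Fock module of \cite[Chapter 9]{FLM} is defined over
$\Z[\frac12]$. Indeed, its vertex operators are normally ordered products with
contractions, and the contractions are the Taylor coefficients of
$-2\partial_x\partial_y\log(\sqrt{1+x}+\sqrt{1+y})$. So it exists over $k$, with a
compatible action of $G$. The cubes of the creation operators commute with all
modes. Let $N=N^+\oplus N^-$ be the quotient by the submodule they generate,
decomposed under $\theta$.

As a $G$-module, $N$ is a tensor product of copies of $S(E)/(\text{cubes})$, whose
components of degrees $0,\dots,4$ are $J_1,J_2,J_3,J_2,J_1$. Hence $N^-$ is a sum
of copies of $J_2$ and $J_3$, and $(N^-)^G\subset(g-1)N$. The algebra $M(1)^G$
acts on
\[
\bar N=N^G/(N^G\cap(g-1)N).
\]
Since $\theta=1$ on $\bar N$, the $\theta$-odd elements of $M(1)^G$ act as zero.
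So $\bar N$ is an \emph{untwisted} ordinary $M(1)^G$-module. Its lowest space is
spanned by the class of $1$. Let $M$ be the irreducible quotient of the submodule
generated by this class.

Let $h_1,\dots,h_4\in M(1)_1$ be orthonormal, and let $o(u)=u_{\wt u-1}$. The
series $B(z)=z^2\sum_aY(h_a,z)h_a$ has coefficients in $M(1)^G$. The twisted
two-point function of $h_a$ is $(s+t)/(2\sqrt{st}\,(s-t)^2)$. So by (M3), $o(B(z))$
acts on $M(0)$ as
\[
2\bigl((1+z)^{1/2}+(1+z)^{-1/2}\bigr).
\]
On the other hand, let $x$ be a vector in a weak $M(1)$-module. By (M3),
$o(B(z))x$ is the part of total degree zero of
$(s-t)^2\sum_aY(h_a,s)Y(h_a,t)x$, evaluated at $s=1+z$, $t=1$. It is therefore a
Laurent polynomial in $1+z$. This property passes to $M(1)^G$-subquotients, and by
Lemma \ref{measure} (i) it fails for $M$.
\end{proof}

\end{document}
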